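\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\mathbf a}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\title{When Is a Better Action Chosen More?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decision-maker who decides what to learn may respond to an improvement in an action by taking it less often. I characterize the learning technologies under which this never happens. The state space is general, payoffs may depend on anything she can learn, and no functional form is imposed on the cost of information. A state-wise improvement to a group of actions always makes the group chosen more if and only if she behaves as though she watches a fixed stream of evidence and decides only when to stop. With finitely many states, improvements to single actions give the same answer, up to a three-state exception that I describe exactly. I also show that with three or more states, every smooth posterior-separable cost, entropy included, lets improvements backfire. I apply the results to subsidies, market shares, and price cuts.
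\end{abstract}

\maketitle
\noindent\textbf{\textit{JEL Classifications:}} D81; D83

\section{Introduction}

Firms upgrade products, parties revise platforms, and governments reward good habits, all on the premise that a better option is chosen more often. The premise is safe when people's information is given. It is less safe when they decide what to find out, because an improvement changes which questions are worth asking.

\citet{pw} show that the premise can fail. With two states and two actions, they prove that an action improved in every state is selected more under any uniformly posterior-separable (UPS) cost of information. With three states, they construct a UPS cost under which it is selected less. They contrast this with sequential sampling, under which improvements cannot backfire \citep{goncalves}. These findings leave the underlying question open: \emph{which ways of learning guarantee that a better action is chosen more?}

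One might guess that the counterexample is an artifact of a specially built cost, and that sequential sampling is one of many well-behaved technologies. Both guesses are wrong.

My main result, Theorem \ref{main}, starts from an arbitrary cost of information on a general probability space. The model contains no notion of time. Suppose only that adding a nonnegative, state-dependent bonus to a group of actions never drives the decision-maker (DM) away from that group. Then there exist a filtration and a cumulative cost process such that, in every decision problem, she acts as if she solves the associated optimal stopping problem. The converse holds too. \emph{Improvements are safe exactly when the DM controls how long she learns, but not what she learns about.} Thus a single comparative static characterizes the sequential model of \citet{wald}, with a general evidence process.

Theorem \ref{single} asks what happens if only one action is improved at a time. With finitely many states, the technology must still be a stopping problem on a fixed tree. Exactly one new feature is permitted: once only three states remain possible, there may be a bounded surcharge for telling all three apart. In \S\ref{apps}, I show that much less evidence forces the same conclusion. It suffices that flat subsidies never push anyone away from the subsidized action, or that market shares rise with quality at one generic prior.

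These results let payoffs depend on whatever the DM can learn. In \S\ref{noise}, I turn to the standard model of rational inattention, in which signals contain payoff-irrelevant noise. Theorem \ref{ups} shows that, with at least three states, \emph{every} smooth UPS cost admits a three-action menu in which a strict improvement strictly lowers the probability of the improved action.

\subsection{Related Work}

The question comes from the final section of \citet{pw}. The closest positive result is that of \citet{goncalves}, who shows that under sequential sampling an action with higher payoffs is chosen more often and faster. The sufficiency half of Theorem \ref{main} is a version of his comparative static for groups and general filtrations. My contribution is necessity. \citet{mm} show that under the entropy cost a state-independent bonus raises an action's probability. Theorem \ref{ups} shows that state independence cannot be dropped.

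A second literature characterizes models of costly attention through behavior. \citet{cd} treat general costs, \citet{cdl} and \citet{denti} treat posterior-separable costs, and \citet{ellis} treats costly partitions, which is the formulation I adopt. \citet{baldassi} and \citet{fnss} characterize drift-diffusion models using response times as well as choices. \citet{ms} and \citet{hw} start from dynamic learning and derive its static cost. I use no response times, and I construct the evidence process from static behavior.

In spirit, the results resemble the theorem of \citet{vytlacil}, which identifies the model implicit in the monotonicity assumption of \citet{ia}. The proofs borrow lattice arguments in the style of \citet{topkis}, the core of a convex game \citep{shapley}, and the weak-compactness proof of the Doob--Meyer decomposition \citep{rao}.

\section{Model}

Uncertainty is described by a probability space \((\Theta,\Sigma,\mu)\), with \(\Sigma\) countably generated. As in Savage's framework, a state resolves all uncertainty, including the realization of any signal. Events are identified up to null sets, and \(E_n\to E\) means \(\mu(E_n\triangle E)\to0\).

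An action is a bounded measurable function on \(\Theta\), measured in utils. A menu is a finite list of actions \(\ba=(a_i)_{i\in I}\). A \emph{plan} \(P=(P(i))_{i\in I}\) is a measurable partition of \(\Theta\), possibly with empty cells, where \(P(i)\) is the event on which the DM takes action \(i\). Her payoff and her value are
\[
U_{\ba}(P)\coloneqq\sum_{i\in I}\int_{P(i)}a_i\,d\mu-K(P),\qquad \Phi(\ba)\coloneqq\sup_P U_{\ba}(P).
\]
The \emph{cost} \(K(P)\in[0,\infty]\) depends only on the nonempty cells of \(P\). I assume that \(K(\{\Theta\})=0\), that coarser partitions cost weakly less, and that \(K\) is lower semicontinuous under cell-by-cell convergence.

These assumptions are normalizations. Take any collection of learning strategies, static or dynamic, each of which delivers a \(\sigma\)-algebra at a nonnegative expected cost, and one of which is free. Let \(K(P)\) be the least limiting cost of a sequence of strategies that make measurable a sequence of plans converging to \(P\). This \emph{induced cost} satisfies the assumptions and gives every menu its original value.

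\begin{definition}
\(K\) is a \emph{stopping cost} if there are a filtration \((\cF_t)_{t\in T}\), with \(0\in T\subseteq[0,\infty)\), and an adapted, integrable, nondecreasing process \((C_t)_{t\in T}\), with \(C_0=0\), such that \(K\) is induced by the following strategies: choose a stopping time \(\tau\) with finitely many values, observe \(\cF_\tau\), and pay \(\E C_\tau\).\footnote{Allowing all stopping times does not enlarge the class. The sufficiency proof below applies to them unchanged, so Theorem \ref{main} supplies a representation of the stated form.}
\end{definition}

The filtration and the cost process are the same for all menus, so that
\[
\Phi(\ba)=\sup_\tau\E\Big[\max_i\E[a_i\mid\cF_\tau]-C_\tau\Big]\quad\text{for every }\ba.
\]

A \emph{group} is a set \(J\subseteq I\), such as one firm's product line or the various ways to quit smoking. Write \(P(J)\coloneqq\bigcup_{i\in J}P(i)\). For bounded measurable \(\delta\), the menu \(\ba+\delta_J\) adds \(\delta\) to each action in \(J\).

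\begin{definition}\label{mono}
\(K\) is \emph{monotone} if for every menu \(\ba\), group \(J\), bonus \(\delta\ge0\), and plan \(P\) optimal for \(\ba\), some plan \(\hat P\) optimal for \(\ba+\delta_J\) has \(P(J)\subseteq\hat P(J)\). It is \emph{action-wise monotone} if this holds whenever \(|J|=1\).
\end{definition}

The next lemma shows that this is the same as asking that choice \emph{probabilities} rise at every prior, as \citet{pw} do. It also provides the main tool. A list of \emph{permissions} is a list of events \(S=(S_i)_{i\in I}\), and \(P\) \emph{obeys} \(S\) if \(P(i)\subseteq S_i\) for all \(i\).

\begin{lemma}\label{tool}
Let \(J\) range over all groups throughout, or over all singletons throughout. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The property in Definition \ref{mono} holds.
\item Keep \(K\) fixed and give the DM any prior \(\nu\) with \(d\nu/d\mu\) bounded and bounded away from zero. For all \(\ba\), \(J\), \(\delta\ge0\), and \(P\) optimal for \(\ba\), some \(\hat P\) optimal for \(\ba+\delta_J\) has \(\nu(\hat P(J))\ge\nu(P(J))\).
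\item For all \(\ba\), \(J\), and \(f,\delta\ge0\),
\[
\Phi(\ba+(f+\delta)_J)+\Phi(\ba)\ge\Phi(\ba+f_J)+\Phi(\ba+\delta_J).
\]
\item (Exchange.) For all \(\ba\), \(J\), \(S\), and finite-cost plans \(P,Q\) obeying \(S\), there are plans \(P^+,P^-\) obeying \(S\) with \(P^+(J)=P(J)\cup Q(J)\), \(P^-(J)=P(J)\cap Q(J)\), and
\[
U_{\ba}(P^+)+U_{\ba}(P^-)\ge U_{\ba}(P)+U_{\ba}(Q).
\]
\end{enumerate}
Each implies that every menu has an optimal plan.
\end{lemma}
\begin{proof}
See Appendix \ref{toolproof}.
\end{proof}

\section{Monotone Learning}

\begin{theorem}\label{main}
A cost is monotone if and only if it is a stopping cost.
\end{theorem}
\begin{proof}
\((\Leftarrow)\) Take stopping times \(\tau,\tau'\) and plans \(P,Q\) measurable with respect to \(\cF_\tau,\cF_{\tau'}\), respectively. The event
\[
D\coloneqq\big(\{\tau\le\tau'\}\cap P(J)\big)\cup\big(\{\tau'<\tau\}\setminus Q(J)\big)
\]
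belongs to \(\cF_{\tau\wedge\tau'}\). So the DM can follow \((\tau,P)\) on \(D\) and \((\tau',Q)\) off \(D\), and she can also do the reverse. The two new strategies have the same total cost, and the same total payoff under \(\ba\), as the two old ones. The first new strategy chooses from \(J\) on \(P(J)\cup Q(J)\), and
\[
\int_{P(J)\cup Q(J)}(f+\delta)\,d\mu\ge\int_{P(J)}f\,d\mu+\int_{Q(J)}\delta\,d\mu.
\]
Use the first new strategy in \(\ba+(f+\delta)_J\) and the second in \(\ba\). Taking suprema over the old strategies gives Lemma \ref{tool}(iii).

\((\Rightarrow)\) See Appendix \ref{mainproof}.
\end{proof}

The necessity proof has three stages. First, the exchange property makes costs additive: the expense of splitting one cell does not depend on what is learned elsewhere. Second, it forces any two partitions \(P\) and \(Q\) to be \emph{locally ordered}. There is an event \(D\), revealed for free by either partition, such that on \(D\) learning \(Q\) reveals \(P\) for free, and off \(D\) learning \(P\) reveals \(Q\) for free. We may then say that \(P\) is learned first on \(D\), which is how time enters. Third, these local orders can be assembled into one filtration, and the local costs into one process.

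\subsection{Intuition}

To see why a choice of subject matter causes trouble, let \(\Theta=\{1,2,3\}\) and \(\mu=(0.5,0.3,0.2)\). The DM may run exactly one of two free tests. One reveals whether the state is \(1\), and the other reveals whether it is \(3\). Her actions are
\[
a=(1,-10,0),\qquad b=(-10,0,0),\qquad b'=(0,0,-10).
\]
She tests for state \(1\), takes \(a\) if she finds it, and otherwise takes \(b\). She earns \(0.5\).

Now improve \(a\) to \(\hat a=(1,-10,3)\). Testing for state \(3\), with \(b'\) as the fallback, earns \(0.6\). She switches tests, and the probability of the improved action falls from \(0.5\) to \(0.2\). She has started to look for a rare large benefit and has stopped looking for a common small one. Theorem \ref{main} says that some such diversion is possible whenever the technology is not a stopping problem.

\subsection{One Action at a Time}

Now let \(\Theta\) be finite and \(\mu\) have full support. After merging states that can never be told apart, we may take \(K\) to be finite (Claim \ref{algebra}). A \emph{tree} is a family of events, each with at least two states, any two of which are nested or disjoint. Let \(n_P(N)\) be the number of cells of \(P\) that meet \(N\).

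\begin{theorem}\label{single}
A finite cost on a finite state space is action-wise monotone if and only if
\begin{equation}\label{tree}
K(P)=\sum_{N\in\cN}w_N\mathbf 1\{n_P(N)\ge2\}+\sum_{N\in\cN\colon|N|=3}r_N\mathbf 1\{n_P(N)=3\}
\end{equation}
for some tree \(\cN\) and numbers \(w_N\ge0\) and \(0\le r_N\le w_N\).
\end{theorem}
\begin{proof}
See Appendix \ref{singleproof}.
\end{proof}

The first sum is a stopping cost. A DM who has reached node \(N\) may stop, or pay \(w_N/\mu(N)\) to learn which branch contains the state. The second sum is the only possible departure. At a node with three states, she may have to pay extra, up to the cost of the step itself, to treat all three differently. I do not have the corresponding classification for infinite state spaces.

\section{Applications}\label{apps}

Two less demanding tests have the same force as action-wise monotonicity.

\begin{proposition}\label{weak}
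In the setting of Theorem \ref{single}:
\begin{enumerate}[label=(\alph*)]
\item \(K\) has the form \eqref{tree} if and only if \(P(i)\subseteq\hat P(i)\) whenever \(P\) is optimal for a menu and \(\hat P\) is optimal after a positive constant is added to action \(i\).
\item Suppose distinct events have distinct probabilities under \(\mu\). Then \(K\) has the form \eqref{tree} if and only if Lemma \ref{tool}(ii) holds for single actions at the one prior \(\nu=\mu\).
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{weakproof}.
\end{proof}

\subsection{Subsidies and Defiers}

An evaluator offers a flat subsidy for a treatment to a random sample of risk-neutral people, each of whom draws her own state. Following \citet{ia}, he assumes there are no defiers: nobody takes the treatment without the subsidy and declines it with the subsidy. Part (a) tells him what this requires.

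\begin{remark}
Defiers are ruled out for all menus and all flat subsidies if and only if the cost of information has the form \eqref{tree}.
\end{remark}

For instance, suppose people can inspect two binary attributes, in either order, each at a positive cost. Relative to learning everything, pooling \(00\) with \(01\) saves cost, as does pooling \(00\) with \(10\). Pooling \(01\) with \(10\) does not. This pattern is impossible under \eqref{tree}, so defiers cannot be ruled out.

The remark can apply even when signals do not enter payoffs. Let \(\theta\) be the record of all available evidence about some fundamental, and suppose that the posteriors at the different records are linearly independent. Then every function of \(\theta\) is the conditional expectation of a function of the fundamental, and a flat subsidy is still flat.

\subsection{Quality and Market Share}

A firm may care only about its total sales, given the prior that its customers actually hold. The hypothesis in part (b) holds for all priors outside finitely many hyperplanes.

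\begin{remark}
At a generic prior, quality improvements never lower market share if and only if the cost of information has the form \eqref{tree}. In that case they also never lose a customer, under suitable tie-breaking.
\end{remark}

\section{Flexible Noisy Signals}\label{noise}

If signals contain noise on which payoffs cannot depend, fewer menus are available, and monotonicity need not imply stopping.\footnote{Take two states and a choice of one of two free tests, with pass rates \((0.1,0.2)\) and \((0.3,0.45)\). The tests are not Blackwell ranked. Yet the possible vectors of state-conditional choice probabilities form a chain, so no bonus can force them down.} The flexible costs used in rational inattention nonetheless all fail to be monotone.

Let \(\Theta\) be finite and let \(\Delta\) be the simplex of beliefs. Given an interior prior \(\mu\), the DM picks any distribution of posteriors \(\beta\) with mean \(\mu\), pays \(\E c(\beta)-c(\mu)\), and then acts. The function \(c\colon\Delta\to\mathbb R\cup\{\infty\}\) is convex and lower semicontinuous. On the interior of \(\Delta\), it is finite, strictly convex, and twice continuously differentiable.

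Call \(\mu\) \emph{regular} if the Hessian of \(c\) along \(\Delta\) is positive definite at \(\mu\). Regular priors are open and dense, because the injective map \(\nabla c\) cannot have a vanishing Jacobian on an open set. Under the entropy cost, every interior prior is regular.

\begin{theorem}\label{ups}
Let \(|\Theta|\ge3\). For every such \(c\) and every regular prior, there are actions \(a,\hat a,b,b'\), with \(\hat a>a\) in every state, such that every optimal probability of \(\hat a\) in \((\hat a,b,b')\) is strictly less than every optimal probability of \(a\) in \((a,b,b')\).
\end{theorem}
\begin{proof}
See Appendix \ref{upsproof}.
\end{proof}

The proof rests on a geometric fact. In the metric given by the Hessian, some line through the interior of the simplex comes closest to the prior at a point outside the simplex. That point gives some state a negative weight, and improving \(a\) mainly in that state backfires. The third action cannot be dropped in general. With two actions and the unit entropy cost, the probability \(p\) of \(a\) maximizes \(\E\log(pe^{a-b}+1-p)\) \citep{mm}, whose derivative in \(p\) is increasing in \(a\).

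\begin{remark}
The improvement can be a price cut. Add the same function to all four actions so that \(a=-M(\hat a-a)\), which leaves behavior unchanged. For large \(M\), all payoffs are negative, so they are utilities of money under \(u(x)=-e^{-x}\). Then \(\hat a=(1-1/M)a\) is \(a\) with its price reduced by \(\log(M/(M-1))\). Every such cost therefore produces upward-sloping demand in some problem of a consumer with this utility.
\end{remark}

\begin{thebibliography}{99}
\bibitem[Baldassi et~al.(2020)]{baldassi} C. Baldassi, S. Cerreia-Vioglio, F. Maccheroni, M. Marinacci, and M. Pirazzini. A behavioral characterization of the drift diffusion model and its multialternative extension for choice under time pressure. \emph{Management Science}, 66:5075--5093, 2020.
\bibitem[Caplin and Dean(2015)]{cd} A. Caplin and M. Dean. Revealed preference, rational inattention, and costly information acquisition. \emph{American Economic Review}, 105:2183--2203, 2015.
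\bibitem[Caplin et~al.(2022)]{cdl} A. Caplin, M. Dean, and J. Leahy. Rationally inattentive behavior: Characterizing and generalizing Shannon entropy. \emph{Journal of Political Economy}, 130:1676--1715, 2022.
\bibitem[Denti(2022)]{denti} T. Denti. Posterior separable cost of information. \emph{American Economic Review}, 112:3215--3259, 2022.
\bibitem[Ellis(2018)]{ellis} A. Ellis. Foundations for optimal inattention. \emph{Journal of Economic Theory}, 173:56--94, 2018.
\bibitem[Fudenberg et~al.(2020)]{fnss} D. Fudenberg, W. Newey, P. Strack, and T. Strzalecki. Testing the drift-diffusion model. \emph{Proceedings of the National Academy of Sciences}, 117:33141--33148, 2020.
\bibitem[Gon\c{c}alves(2022)]{goncalves} D. Gon\c{c}alves. Sequential sampling equilibrium. arXiv:2212.07725, 2022.
\bibitem[H\'ebert and Woodford(2023)]{hw} B. H\'ebert and M. Woodford. Rational inattention when decisions take time. \emph{Journal of Economic Theory}, 208:105612, 2023.
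\bibitem[Imbens and Angrist(1994)]{ia} G. Imbens and J. Angrist. Identification and estimation of local average treatment effects. \emph{Econometrica}, 62:467--475, 1994.
\bibitem[Mat\v{e}jka and McKay(2015)]{mm} F. Mat\v{e}jka and A. McKay. Rational inattention to discrete choices: A new foundation for the multinomial logit model. \emph{American Economic Review}, 105:272--298, 2015.
\bibitem[Morris and Strack(2019)]{ms} S. Morris and P. Strack. The Wald problem and the relation of sequential sampling and ex-ante information costs. Mimeo, 2019.
\bibitem[Pease and Whitmeyer(2024)]{pw} M. Pease and M. Whitmeyer. How to make an action attractive. arXiv:2408.09294, 2024.
\bibitem[Rao(1969)]{rao} K. M. Rao. On decomposition theorems of Meyer. \emph{Mathematica Scandinavica}, 24:66--78, 1969.
\bibitem[Shapley(1971)]{shapley} L. Shapley. Cores of convex games. \emph{International Journal of Game Theory}, 1:11--26, 1971.
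\bibitem[Topkis(1978)]{topkis} D. Topkis. Minimizing a submodular function on a lattice. \emph{Operations Research}, 26:305--321, 1978.
\bibitem[Vytlacil(2002)]{vytlacil} E. Vytlacil. Independence, monotonicity, and latent index models: An equivalence result. \emph{Econometrica}, 70:331--341, 2002.
\bibitem[Wald(1947)]{wald} A. Wald. \emph{Sequential Analysis}. Wiley, 1947.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Lemma \ref{tool} Proof}\label{toolproof}

\emph{(i) implies (ii).} If \(\nu\) has density \(g\), then menu \(\ba\) at prior \(\nu\) is the same problem as menu \(g\ba\) at prior \(\mu\).

\smallskip
\emph{(ii) implies (iii).} A menu of identical constant actions has an optimal plan. Any menu is reached from such a menu by improving one action at a time, so every menu has an optimal plan.

Suppose first that \(f\) is bounded away from zero. Rescaling by \(g=f/\int f\,d\mu\) turns (ii) into a statement at prior \(\mu\): for every optimal \(P\), some optimal \(\hat P\) has \(\int_{\hat P(J)}f\,d\mu\ge\int_{P(J)}f\,d\mu\). The functions \(s\mapsto\Phi(\ba+(sf)_J)\) and \(s\mapsto\Phi(\ba+(sf+\delta)_J)\) are convex and Lipschitz. Wherever one is differentiable, its derivative equals \(\int_{P(J)}f\,d\mu\) for every plan \(P\) optimal there. So the second has the larger derivative almost everywhere, and integrating over \([0,1]\) gives (iii). Continuity extends it to all \(f\ge0\).

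\smallskip
\emph{(iii) implies (iv) and existence.} Fix \(\ba\) and write \(U=U_{\ba}\). Define
\[
d(P,S)\coloneqq\sum_i\mu(P(i)\setminus S_i),\qquad v(S)\coloneqq\lim_{M\to\infty}\sup_P\{U(P)-Md(P,S)\}.
\]
Given \(J\) and an event \(E\), let \(S^E_i\coloneqq S_i\cap E\) for \(i\in J\) and \(S^E_i\coloneqq S_i\setminus E\) otherwise. Put
\[
h_M(E)\coloneqq\sup_P\{U(P)-Md(P,S)-M\mu(P(J)\triangle E)\}.
\]
Now \(h_M(E)+M\mu(E)\) is the value of a fixed menu with the bonus \(2M\mathbf 1_E\) added to \(J\). By (iii), \(h_M\) is supermodular. It is also continuous in \(E\) and decreasing in \(M\). Since
\[
d(P,S^E)\le d(P,S)+\mu(P(J)\triangle E)\le2d(P,S^E),
\]
its limit is \(v(S^E)\). So \(E\mapsto v(S^E)\) is supermodular.

I claim that if \(v\coloneqq v(S)>-\infty\), then a plan obeying \(S\) attains \(v\). As \(\sup_Eh_M(E)\downarrow v\), we can choose \(M_n\uparrow\infty\) and events \(E_n\) with
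\[
v-2^{-n}\le h_{M_n}(E_n)\le\sup_Eh_{M_n}(E)\le v+2^{-n}.
\]
By supermodularity, \(h_{M_n}(E_n\cup F)\ge h_{M_{n+1}}(F)-2^{1-n}\) for every \(F\). Iterating and using continuity gives \(h_{M_n}(\bigcup_{j\ge n}E_j)\ge v-2^{2-n}\). Hence \(E\coloneqq\limsup E_n\) has \(h_M(E)\ge v\) for every \(M\), and \(v(S^E)=v\).

Apply this with \(J=\{i\}\) for each \(i\) in turn. The result is a list of pairwise disjoint permissions \(S'_i\subseteq S_i\) with \(v(S')=v\). Since \(U\) is bounded above, nearly optimal plans in the definition of \(v(S')\) have \(d(P,S')\to0\). They therefore converge to \(S'\), which must be a partition. Lower semicontinuity gives \(U(S')\ge v\), proving the claim.

Taking \(S_i=\Theta\) gives existence. If \(P\) obeys \(S\), then \(U(P)\le v(S^{P(J)})\). So supermodularity and attainment give (iv).

\smallskip
\emph{(iv) implies (iii) and (i).} Take \(S_i=\Theta\). For finite-cost plans \(P,Q\), exchange gives
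\[
U_{\ba+(f+\delta)_J}(P^+)+U_{\ba}(P^-)\ge U_{\ba+f_J}(P)+U_{\ba+\delta_J}(Q).
\]
This yields (iii), and hence existence. Now let \(P\) be optimal for \(\ba\) and \(Q\) for \(\ba+\delta_J\). Since \(U_{\ba}(P^-)\le U_{\ba}(P)\), we have \(U_{\ba}(P^+)\ge U_{\ba}(Q)\). As \(P^+(J)\supseteq Q(J)\), the plan \(P^+\) is optimal for \(\ba+\delta_J\), and \(P^+(J)\supseteq P(J)\). \qed

\subsection{Theorem \ref{main} ``Only If'' Proof}\label{mainproof}

Let \(K\) be monotone. Call a partition \emph{affordable} if its cost is finite, and an event \(E\) \emph{learnable} if \(\{E,E^c\}\) is affordable. Let \(P_DQ\) be the partition with cells \(E\cap D\), for \(E\in P\), and \(F\setminus D\), for \(F\in Q\).

Give each cell of \(P\) and each cell of \(Q\) a zero-payoff action permitted only on that cell, and let \(J\) consist of the actions for \(P\). The only obedient plan that chooses from \(J\) exactly on \(D\) is \(P_DQ\). By exchange,
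\begin{equation}\label{sub}
D\mapsto K(P_DQ)\text{ is submodular.}
\end{equation}
When \(P=\{\Theta\}\), this needs only action-wise monotonicity. The same is true of the next claim.

\begin{claim}\label{algebra}
The learnable events form an algebra, and a partition is affordable if and only if its cells are learnable.
\end{claim}
\begin{proof}
The first statement follows from \eqref{sub} with \(P=Q=\{\Theta\}\). If the cells of \(Q\) are learnable, then \(K(\{\Theta\}_DQ)\) is finite whenever \(D\) is the complement of a cell. So it is finite at the intersection of these complements, \(D=\emptyset\), where it equals \(K(Q)\). The converse holds because coarsening does not raise cost.
\end{proof}

If \(P,Q\) are affordable and \(D\) is a union of cells of each, then
\begin{equation}\label{add}
K(P_DQ)+K(Q_DP)=K(P)+K(Q).
\end{equation}
Indeed, \eqref{sub} at \(D\) and \(D^c\) gives ``\(\ge\),'' and the same inequality for the pair \(P_DQ,Q_DP\) gives ``\(\le\).''

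For disjoint learnable \(E,F\), the extra cost of splitting a cell \(E\cup F\) into \(E\) and \(F\) is therefore independent of the other cells. Call it \(\kappa(E,F)\ge0\). It is symmetric, and it is nondecreasing in each argument. To see this, take a learnable \(E'\supseteq E\) disjoint from \(F\). Let \(R\) be generated by \(E,E',F\), and let \(g(D)\coloneqq K(\{\Theta\}_DR)\). By \eqref{sub},
\[
\kappa(E,F)=g(E)-g(E\cup F)\le g(E')-g(E'\cup F)=\kappa(E',F).
\]

\begin{claim}\label{overlap}
For learnable \(E,F\), the event \(E\cap F\) splits into learnable \(Y_1,Y_2\) with \(\kappa(Y_1,F\setminus Y_1)=0=\kappa(Y_2,E\setminus Y_2)\).
\end{claim}
\begin{proof}
Put \(X=E\setminus F\), \(Y=E\cap F\), \(Z=F\setminus E\), and \(O=(E\cup F)^c\). Take five zero-payoff actions, permitted on \(X,Z,E,F,O\), respectively, and let \(J\) consist of the first two. Exchange the plans with cells \((X,F,O)\) and \((Z,E,O)\). Then \(P^+\) refines \((X,Y,Z,O)\), and \(P^-\) has cells \((X\cup Y_1,Y_2\cup Z,O)\) for some split \(Y_1,Y_2\) of \(Y\). So
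\[
K(X,Y,Z,O)+K(X\cup Y_1,Y_2\cup Z,O)\le K(X,F,O)+K(Z,E,O).
\]
In particular, \(Y_1,Y_2\) are learnable. Subtract each term from \(K(X,Y_1,Y_2,Z,O)\), and cancel \(\kappa(X,Y_1)+\kappa(Y_2,Z)\), to obtain
\[
\kappa(Y_1,Y_2)\ge\kappa(Y_1,Y_2\cup Z)+\kappa(X\cup Y_1,Y_2).
\]
Each term on the right is at least \(\kappa(Y_1,Y_2)\ge0\). Hence all three vanish.
\end{proof}

For affordable \(P\), define the events that come free with \(P\):
\[
\cl P\coloneqq\{D\colon K(P\vee\{D,D^c\})=K(P)\}.
\]
Equivalently,
\begin{equation}\label{free}
D\in\cl P\iff D\text{ is learnable and }\kappa(E\cap D,E\setminus D)=0\text{ for all }E\in P.
\end{equation}
Since \(\kappa\) is nondecreasing, refining \(P\) can only enlarge \(\cl P\). So finitely many free events can be adjoined to \(P\) without changing \(K(P)\), and hence without changing \(\cl P\). It follows that \(\cl P\) is an algebra. It is closed under limits by lower semicontinuity, so it is a \(\sigma\)-algebra.

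Let \(\cL\) be the family of these \(\sigma\)-algebras. The number \(K(P)\) is the greatest cost of a \(\cl P\)-measurable partition, so \(k(\cl P)\coloneqq K(P)\) is well defined. It is strictly increasing under inclusion, because adjoining an event outside \(\cl P\) raises the cost. The least member of \(\cL\) is \(\cl{\{\Theta\}}\), and \(\cl{P\vee Q}\) contains both \(\cl P\) and \(\cl Q\).

For \(\cG,\cH\in\cL\) and \(D\in\cG\cap\cH\), let \(\cG_D\cH\coloneqq\{A\colon A\cap D\in\cG,\ A\setminus D\in\cH\}\). Write \(\cG=\cl P\) and \(\cH=\cl Q\), with \(D\) adjoined to both partitions. By \eqref{free}, \(\cG_D\cH=\cl{P_DQ}\in\cL\). By \eqref{add},
\begin{equation}\label{splice}
k(\cG_D\cH)+k(\cH_D\cG)=k(\cG)+k(\cH).
\end{equation}
Say that \(\cG\subseteq\cH\) \emph{on} \(D\) if \(A\cap D\in\cH\) for all \(A\in\cG\).

\begin{claim}\label{order}
For \(\cG,\cH\in\cL\), there is \(D\in\cG\cap\cH\) with \(\cG\subseteq\cH\) on \(D\) and \(\cH\subseteq\cG\) on \(D^c\).
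\end{claim}
\begin{proof}
Let \(\cG=\cl P\) and \(\cH=\cl Q\). Apply Claim \ref{overlap} to every pair \(E\in P\), \(F\in Q\). By \eqref{free}, each \(Y_1\) is in \(\cH\) and each \(Y_2\) is in \(\cG\). Let \(D\) be the union of the sets \(Y_1\). Its complement is the union of the sets \(Y_2\), so \(D\in\cG\cap\cH\).

Take \(A\in\cG\). Each \(Y_1\) lies in a cell of \(P\), so \(\kappa(Y_1\cap A,Y_1\setminus A)=0\). Adjoining the sets \(Y_1\) to \(Q\) makes them cells and leaves \(\cH\) unchanged. By \eqref{free}, \(A\cap D\in\cH\). The argument on \(D^c\) is symmetric.
\end{proof}

\emph{The filtration.} Since \(\Sigma\) is countably generated, there are affordable partitions \(P_1,P_2,\dots\) such that every pair \((P,K(P))\) with \(P\) affordable is a limit of pairs \((P_n,K(P_n))\). Starting from \(\cl{\{\Theta\}}\), I enlarge a finite chain in \(\cL\) once for each \(\cG=\cl{P_n}\).

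First append a member of \(\cL\) that contains \(\cG\) and the current chain. Write the result as \(\cG^0\subseteq\dots\subseteq\cG^m\), with \(m\ge1\) and repetitions allowed. By Claim \ref{order}, choose \(D_j\in\cG\cap\cG^j\) with \(\cG\subseteq\cG^j\) on \(D_j\) and \(\cG^j\subseteq\cG\) on \(D_j^c\). We may take \(D_0=\emptyset\) and \(D_m=\Theta\). Replacing \(D_j\) by \(\bigcup_{i\le j}D_i\) preserves these properties, so assume the \(D_j\) increase.

The events \(B_j\coloneqq D_j\setminus D_{j-1}\in\cG\cap\cG^j\) partition \(\Theta\), and \(\cG^{j-1}\subseteq\cG\subseteq\cG^j\) on \(B_j\). Hence \(\cH^j\coloneqq\cG_{B_j}\cG^j\) lies between \(\cG^{j-1}\) and \(\cG^j\). Insert each \(\cH^j\) into the chain. We have \(B_j\in\cH^j\) and
\begin{equation}\label{stopped}
\cG=\{A\colon A\cap B_j\in\cH^j\text{ for all }j\}.
\end{equation}

The union of all these finite chains is a countable chain. Index each member by its cost, which is possible because \(k\) is strictly increasing. This gives a filtration \((\cF_t)_{t\in T}\) with \(k(\cF_t)=t\). By \eqref{stopped}, each \(\cl{P_n}\) equals \(\cF_\tau\) for the stopping time that takes the value \(k(\cH^j)\) on \(B_j\). Conversely, repeated use of the operation \(\cG_D\cH\) shows that \(\cF_\tau\in\cL\) for every finitely valued stopping time \(\tau\).

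\begin{claim}\label{process}
There is an adapted, integrable, nondecreasing process \(C\), with \(C_0=0\), such that \(\E C_\tau=k(\cF_\tau)\) for all finitely valued stopping times \(\tau\).
\end{claim}
\begin{proof}
Fix \(t\) and write \(\cF_t=\cl R\). If \(\cH\in\cL\) and \(\cF_t\subseteq\cH\) on \(D^c\), then \(k(\cH)\ge K(\{\Theta\}_DR)\). By lower semicontinuity, there is a nondecreasing function \(\eta_t\), with \(\eta_t(0+)=0\), such that all such \(\cH\) and \(D\) satisfy
\begin{equation}\label{cont}
t-k(\cH)\le\eta_t(\mu(D)).
\end{equation}
For \(s<t\) in \(T\) and \(D\in\cF_s\), put
\[
m_{s,t}(D)\coloneqq k((\cF_t)_D\cF_s)-s=t-k((\cF_s)_D\cF_t)\ge0.
\]
The equality and the finite additivity of \(m_{s,t}\) both follow from \eqref{splice}. By \eqref{cont}, \(m_{s,t}\) is an absolutely continuous measure on \(\cF_s\). Let \(z_{s,t}\ge0\) be its \(\cF_s\)-measurable density.

Take finite sets \(T_n\uparrow T\) containing \(0\). For \(T_n=\{t_0<t_1<\cdots\}\), let \(C^n_{t_j}\coloneqq\sum_{i<j}z_{t_i,t_{i+1}}\). Let \(\tau\) be a \(T_n\)-valued stopping time. Applying \eqref{splice} to \(\cF_{\tau\wedge t_{i+1}}\), \(\cF_{t_i}\), and \(D=\{\tau>t_i\}\) gives
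\[
k(\cF_{\tau\wedge t_{i+1}})-k(\cF_{\tau\wedge t_i})=m_{t_i,t_{i+1}}(\{\tau>t_i\}).
\]
Summing, \(k(\cF_\tau)=\E C^n_\tau\).

Fix \(t\in T_n\) and \(\lambda>0\). Let \(\rho\) be the first \(t_j<t\) with \(C^n_{t_{j+1}}>\lambda\), and let \(\rho=t\) if there is none. This is a stopping time, \(C^n_\rho\le\lambda\), and \(\mu(\rho<t)\le t/\lambda\) by Markov's inequality. By \eqref{cont},
\[
\E(C^n_t-\lambda)^+\le\E(C^n_t-C^n_\rho)=t-k(\cF_\rho)\le\eta_t(t/\lambda).
\]
So \((C^n_t)_n\) is uniformly integrable. By the Dunford--Pettis theorem and a diagonal argument, along some subsequence \(C^n_t\) converges weakly in \(L^1\) to a limit \(C_t\) for every \(t\in T\). Adaptedness, monotonicity, and the identity \(\sum_t\E[C^n_t\mathbf 1_{\{\tau=t\}}]=k(\cF_\tau)\) all pass to weak limits.
\end{proof}

Let \(K'\) be the stopping cost induced by \((\cF_t,C_t)\). If \(P\) is \(\cF_\tau\)-measurable, then \(K(P)\le k(\cF_\tau)=\E C_\tau\). So \(K\le K'\) by lower semicontinuity. Conversely, \(K'(P_n)\le k(\cl{P_n})=K(P_n)\) for all \(n\), so \(K'\le K\) by the choice of the \(P_n\). \qed

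\subsection{Theorem \ref{single} Proof}\label{singleproof}

Throughout, \(J\) consists of one action, \(a\).

\smallskip
\((\Leftarrow)\) Add \(\Theta\), if absent, and the singletons to the tree with weight zero. Let \(K_N\) collect the terms of \eqref{tree} for nodes contained in \(N\). Given plans \(P,Q\) on \(N\), I show that their prescriptions can be swapped in some states, without raising the total of \(K_N\), so that the new plans take \(a\) on the union and the intersection of the old \(a\)-events. Swaps preserve total payoffs and permissions, so \(N=\Theta\) gives the exchange property.

If the \(a\)-events are nested, there is nothing to prove. Otherwise, both plans already pay \(w_N\). If \(|N|\ne3\), it then suffices to swap within each branch, by induction.

Now let \(N=\{1,2,3\}\). Let \(\kappa_i\) be the cost of separating \(i\) from the other two states, and \(\bar\kappa\) the cost of separating all three. By \eqref{tree}, \(\bar\kappa\le\kappa_i+\kappa_j\) and \(\kappa_l\le\max\{\kappa_i,\kappa_j\}\) for distinct \(i,j,l\). If the \(a\)-events cover \(N\), one new plan is constant, and the other costs at most \(K_N(P\vee Q)\le K_N(P)+K_N(Q)\). In the remaining case, up to relabeling, the plans prescribe \((a,x,y)\) and \((z,v,a)\), with \(x,y,z,v\ne a\). We can swap to \((a,x,a),(z,v,y)\) or to \((a,v,a),(z,x,y)\). The cheaper option costs at most
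\[
\kappa_2+\min\{K_N(Q),K_N(P)\}\le K_N(P)+K_N(Q).
\]

\smallskip
\((\Rightarrow)\) Let \(V(P)\) be the cost of the discrete partition minus \(K(P)\). It rises when cells are merged. Let \(W(E)\) be the value of \(V\) when \(E\) is a cell and all other cells are singletons, with \(W(\emptyset)=0\). By \eqref{sub}, \(W\) is supermodular. Put
\[
\Gamma(P)\coloneqq V(P)-\sum_{E\in P}W(E).
\]
Any subset of \(\Theta\) defines a \emph{subproblem}, in which each outside state is confined to an action of its own. Subproblems inherit the exchange property and the function \(W\). I write \(E+f\) and \(E-e\) for adding and removing a state.

Call \(N\) \emph{connected} if \(|N|\ge2\) and \(W(N)>W(A)+W(N\setminus A)\) for all nonempty \(A\subsetneq N\). A \emph{triangle} is a triple whose three pairs are connected. By supermodularity, a triangle is connected. Two sets \emph{cross} if they intersect and are not nested.

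Two facts will be used repeatedly. First, suppose \(f\notin E\ne\emptyset\) and \(E+f\) is not connected. Then \(E+f\) splits into nonempty \(A\ni f\) and \(B\) with \(W(E+f)=W(A)+W(B)\). By supermodularity, \(W(X)=W(X\cap A)+W(X\cap B)\) for all \(X\subseteq E+f\). So any \(e\in B\) satisfies
\begin{equation}\label{gap}
W(\{e,f\})=0,\qquad W(E+f)+W(E-e)=W(E)+W(E-e+f).
\end{equation}
Second, let \(R,X,Y,Z\) partition \(\Theta\), with \(R\) possibly empty. Permit \(a\) everywhere, a second action on \(Y\cup Z\), and a third on \(X\cup Y\). Exchange gives a split \(Y_1,Y_2\) of \(Y\) with
\begin{multline}\label{master}
V(R\cup X,Y\cup Z)+V(R\cup Z,X\cup Y)\\
\le V(R\cup X\cup Z,Y)+V(R,X\cup Y_1,Y_2\cup Z).
\end{multline}

\begin{claim}\label{three}
If two pairs in a triple are connected, so is the third. Every three-state subproblem has the form \eqref{tree}.
\end{claim}
\begin{proof}
On three states, \eqref{master} with \(R=\emptyset\) gives \(W(13)\ge\min\{W(12),W(23)\}\), and likewise for the other pairs. So the three pair values are \(r,r,r+w'\) for some \(r,w'\ge0\). By supermodularity, \(W(123)=r+w'+w\) with \(w\ge r\). This is \eqref{tree}, with weight \(w\) and surcharge \(r\) on the triple, and weight \(w'\) on the pair with the largest value.
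\end{proof}

\begin{claim}\label{four}
Any four states contain a triple that is not connected.
\end{claim}
\begin{proof}
Work in the subproblem, and suppose all four triples are connected. Let \(x_i\) be the value of \(W\) on the triple omitting \(i\). For \(\{i,j,l,m\}=\{1,2,3,4\}\), let \(u_{ij}=u_{lm}\coloneqq V(ij,lm)\ge W(ij)\). Applying \eqref{master} with four singletons, and then with \(R=\emptyset\), gives
\begin{align}
u_{ij}+u_{il}&\le x_i+\max\{W(ij),W(il)\},\label{f1}\\
x_i+x_j&\le u_{ij}+\max\{x_i,x_j,u_{il},u_{im}\}.\label{f2}
\end{align}
Let \(u_{12}\) be a largest of the three \(u\)-values. By \eqref{f1}, the other two are at most every \(x_i\). By \eqref{f2}, \(\min\{x_1,x_2\}\) and \(\min\{x_3,x_4\}\) are at most \(u_{12}\). Relabel so that \(x_1,x_3\le u_{12}\). Then \(W(12)<x_3\le u_{12}\). The same reasoning gives \(W(13)<u_{13}\) if \(u_{13}\) is also largest. So in every case \(W(13)<u_{12}\).

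Now \eqref{f2} and \eqref{f1} give
\[
x_1+x_3\le u_{12}+u_{13}\le x_1+\max\{W(12),W(13)\}.
\]
Since \(W(12)<x_3\), the maximum is \(W(13)\). Using \eqref{f1} with \(i=3\) instead, together with \(W(34)<x_1\), gives \(x_1\le W(13)\). Hence \(u_{12}+u_{13}\le2W(13)<u_{12}+u_{13}\), a contradiction.
\end{proof}

\begin{claim}\label{structure}
\(\Gamma=0\), and the union of two crossing connected sets is a triangle.
\end{claim}
\begin{proof}
Induct on \(n=|\Theta|\). For \(n\le3\), the first statement is trivial and the second is Claim \ref{three}. Let \(n\ge4\). By induction, \(\Gamma(P)=0\) if \(P\) has a singleton cell, and the second statement holds when the union is not \(\Theta\).

\smallskip
\emph{Step 1: \(\Gamma\le0\) on partitions with at least three cells.} Let \(E,F\) be cells of any partition, with \(|E|\ge2\). Call \(f\in F\) \emph{movable} if \(E+f\) is not connected. If \(f\ne f'\) and \(E+f+f'\ne\Theta\), then at least one of \(f,f'\) is movable, by induction.

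For movable \(f\), take \(e\) as in \eqref{gap}. Exchange \((E,F,\dots)\) with \((E-e+f,F-f,\{e\},\dots)\), where \(a\) is taken on the first cell. The other actions are permitted only on \(F\), on \(\{e\}\), and on the remaining cells, respectively. The results are \((E+f,F-f,\dots)\) and \((E-e,F,\{e\},\dots)\). The two partitions containing \(\{e\}\) have \(\Gamma=0\), so \eqref{gap} gives
\begin{equation}\label{move}
\Gamma(E,F,\dots)\le\Gamma(E+f,F-f,\dots).
\end{equation}
With at least three cells, we can keep moving states until \(F\) is a singleton. So \(\Gamma\le0\).

\smallskip
\emph{Step 2: \(\Gamma\le0\) on two-cell partitions.} Write \(\Gamma(E)\) for \(\Gamma(E,E^c)\), and suppose its maximum is positive. Both cells of any maximizer have at least two states. If \(n=4\), then \eqref{move} shows that no state is movable in either direction. So all triples are connected, contrary to Claim \ref{four}.

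Let \(n\ge5\). Moves preserve maximality and are available while \(|F|\ge3\). Move until \(|F|=2\), reverse the roles of the cells, and move until \(|F|=3\). Thus some maximizer \((E,F)\) has \(|F|=3\).

Take any such maximizer. Write \(F=\{f,f',y\}\), with \(f\) and \(f'\) movable, and choose corresponding \(e,e'\) as in \eqref{gap}. Apply \eqref{master} with \(R=E-e\), \(X=\{e\}\), \(Y=F-f\), and \(Z=\{f\}\). By Step 1 and supermodularity, its last term is at most
\[
W(E-e)+W(Y_1+e)+W(Y_2+f)\le W(E-e)+W(Y+e)+W(Y+f)-W(Y).
\]
With \eqref{gap}, this gives \(\Gamma(E)+\Gamma(E-e+f)\le\Gamma(E+f)\). So \(\Gamma(E-e+f)\le0\).

Now \((\{f',y\},E+f)\) is a maximizer, and moving \(e\) to its first cell would give a partition with \(\Gamma\le0\). By \eqref{move}, \(\{e,f',y\}\) must be connected. Likewise, \(\{e',f,y\}\) is connected. These triples cross, so by induction their union is \(\Theta\). Hence \(n=5\), and they meet only at \(y\). Any other triple shares two states with one of them, so by induction it is not connected.

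Thus \(y\) is determined by \(W\) alone, and it lies in the three-state cell of every maximizer. The maximizer \((\{f',y\},E+f)\) contradicts this.

\smallskip
\emph{Step 3: crossing sets.} Let \(N\) be connected. Average the vectors of marginal contributions of \(W\) over all orderings of \(N\). The average sums to \(W(N)\), and it gives every nonempty \(A\subsetneq N\) more than \(W(A)\). Indeed, every ordering gives \(A\) at least \(W(A)\), and one with \(A\) last gives it \(W(N)-W(N\setminus A)>W(A)\). Lowering this vector slightly gives, for any small \(\varepsilon>0\), additive prices \(p\) with
\[
W(N)-p(N)=\varepsilon,\qquad W(A)-p(A)\le0\quad\text{for }A\subsetneq N.
\]

Let connected \(N,N'\) cross, and take \(s\in N\setminus N'\) and \(t\in N'\setminus N\). Permit an action \(b\) on \(N\), with payoff \(-p(\theta)/\mu(\theta)\). Define \(b'\) on \(N'\) in the same way, with the same \(\varepsilon\). Give \(a\) zero payoff, and add a zero-payoff action for each single state. Measure \(U\) relative to the plan that uses only the single-state actions.

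One plan takes \(b\) on \(N\) and \(a\) on \(\{t\}\). Another takes \(b'\) on \(N'\) and \(a\) on \(\{s\}\). With single-state actions elsewhere, each earns \(\varepsilon\). Exchange them. Since \(\Gamma\le0\) and \(N,N'\) overlap, \(P^-\) earns at most \(\varepsilon\), and \(P^+\) earns at most \(W(\{s,t\})\). So \(\{s,t\}\) is connected.

This pair crosses both \(N\) and \(N'\). Repeating the argument shows that \(t\) forms a connected pair with every state of \(N\), and \(s\) with every state of \(N'\). By Claim \ref{three}, all pairs in \(N\cup N'\) are connected. By Claim \ref{four}, \(N\cup N'\) is a triangle.

\smallskip
\emph{Step 4: \(\Gamma\ge0\).} It suffices to consider partitions with cells \(E,F\) of at least two states each. By Step 3, some \(f\in F\) is movable. Take \(e\) as in \eqref{gap}. Give each cell an action permitted only there, and exchange the plan that takes \(a\) only at \(e\) with the plan that takes \(a\) only at \(f\). Both have \(\Gamma=0\), and \(W(\{e,f\})=0\). Therefore
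\[
0\le\Gamma(E,F,\dots)+\Gamma(\{e,f\},E-e,F-f,\dots)\le\Gamma(E,F,\dots).\qedhere
\]
\end{proof}

To finish, write \(W(E)=\sum_{N\subseteq E}m_N\) by M\"obius inversion. Since \(\Gamma=0\),
\[
K(P)=\sum_Nm_N\mathbf 1\{n_P(N)\ge2\}.
\]
If \(|N|\ge2\) and \(N\) is not connected, then \(W\) separates additively across a split of \(N\), so \(m_N=0\).

Suppose \(N\) is connected and is not a triangle. Let \(A\) be maximal among its proper subsets that are connected or singletons. A connected proper subset of \(N\) that met both \(A\) and \(N\setminus A\) would either contain \(A\) or form a triangle with it. Both contradict maximality. Hence \(m_N=W(N)-W(A)-W(N\setminus A)>0\).

By Claim \ref{structure}, distinct triangles are disjoint, and the only crossing connected sets are pairs within one triangle. The terms for a triangle and its three pairs sum to the cost in that subproblem. Claim \ref{three} rewrites them using only one of the pairs. The remaining sets form a tree, and we obtain \eqref{tree}. \qed

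\subsection{Proposition \ref{weak} Proof}\label{weakproof}

By Theorem \ref{single}, the form \eqref{tree} is equivalent to action-wise monotonicity.

\((\Rightarrow)\) Part (b) is immediate. For (a), exchange \(P\) and \(\hat P\) in the original menu \(\ba\). Since \(P\) is optimal, \(U_{\ba}(P^+)\ge U_{\ba}(\hat P)\). So \(P^+\) is strictly better than \(\hat P\) after the subsidy unless \(P(i)\subseteq\hat P(i)\).

\((\Leftarrow)\) Fix \(\ba\) and \(i\). For \(x\in\mathbb R^\Theta\), write
\[
\varphi(x)\coloneqq\Phi(\ba+x_{\{i\}})=\max_E\Big\{h(E)+\int_Ex\,d\mu\Big\},
\]
where \(h(E)\) is the best value of \(U_{\ba}\) among plans with \(P(i)=E\). No three indicator vectors are collinear. So the points at which three events are optimal lie in finitely many affine subspaces of codimension two.

Suppose exactly two events \(E,F\) are optimal at \(x\), with \(\mu(E)\le\mu(F)\). I claim they are nested. In (a), \(F\) stays optimal after a small flat subsidy, so \(E\subseteq F\). In (b), \(\mu(E)<\mu(F)\). If there were a state in \(E\setminus F\), a small bonus there would make \(E\) uniquely optimal, lowering the probability from \(\mu(F)\). So again \(E\subseteq F\).

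Fix \(\delta\ge0\). For almost every \(x\), the segment from \(x\) to \(x+\delta\) meets only finitely many ties, each between two nested events. The optimal event can only grow along this segment. Hence \(\nabla\varphi(x+\delta)\ge\nabla\varphi(x)\) almost everywhere, and the Lipschitz function \(\varphi(x+\delta)-\varphi(x)\) is nondecreasing. This is Lemma \ref{tool}(iii). \qed

\subsection{Theorem \ref{ups} Proof}\label{upsproof}

Subtract an affine function so that \(c\ge0=c(\mu)\). For \(x\in\mathbb R^\Theta\), let \(\bar x\coloneqq\sum_\theta x_\theta\), and define
\[
[x,y]\coloneqq(x-\bar x\mu)^\top D^2c(\mu)\,(y-\bar y\mu).
\]
This form is positive semidefinite, and its kernel is spanned by \(\mu\).

\smallskip
\emph{Step 1: a line.} Since \(|\Theta|\ge3\), the facet \(\{\beta\in\Delta\colon\beta_1=0\}\) has positive dimension. Choose \(z^0\) in its relative interior, different from the \([\cdot,\cdot]\)-orthogonal projection of \(\mu\) on its affine hull. Then some \(v^0\) has \(\bar v^0=0\), \([v^0,z^0]=0\), and \(v^0_1>0\). The line \(z^0+\mathbb Rv^0\) meets the interior of \(\Delta\). A small perturbation gives \(z\) and \(v\ne0\) with
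\[
\bar z=1,\qquad z_1<0,\qquad\bar v=0,\qquad[v,z]=0,
\]
such that \(z+\mathbb Rv\) still contains two distinct interior beliefs \(\gamma,\gamma'\). The point of this line closest to \(\mu\) is \(z\), so the line misses \(\mu\). Let \(L\) be the cone generated by \(\gamma\) and \(\gamma'\). The form is positive definite on the span of \(L\). So for each \(\alpha\in\mathbb R^\Theta\), the function
\[
Q_\alpha(x)\coloneqq-\alpha\cdot x-\tfrac12[x,x]
\]
has a unique maximizer \(x(\alpha)\) on \(L\).

\smallskip
\emph{Step 2: optimal learning.} Let \(b,b'\) be the actions whose expected payoffs are tangent to \(c\) at \(\gamma,\gamma'\). Then \(B(\beta)\coloneqq c(\beta)-b\cdot\beta\) is nonnegative, vanishes at \(\gamma\), and is bounded away from zero outside any neighborhood of \(\gamma\). Define \(B'\) likewise. I show that, in the menu \((\varepsilon\alpha,b,b')\), every optimal probability of the first action is
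\begin{equation}\label{prob}
1-\varepsilon\,\overline{x(\alpha)}+o(\varepsilon)\qquad\text{as }\varepsilon\downarrow0.
\end{equation}

By convexity, pooling the posteriors that lead to the same action preserves optimality and choice probabilities. An optimum exists by lower semicontinuity. Let \(b,b'\) have probabilities \(q,q'\) and posteriors \(\beta,\beta'\), and let \(\pi\) be the posterior for the first action. Put \(m\coloneqq q+q'\) and \(y\coloneqq q\beta+q'\beta'\). Bayes' rule gives \((1-m)(\pi-\mu)=-(y-m\mu)\). The gain over taking the first action without learning is
\[
G=-\varepsilon\alpha\cdot y-qB(\beta)-q'B'(\beta')-(1-m)c(\pi).
\]

At an optimum, \(G\ge0\), so each of the last three terms is \(O(\varepsilon m)\). The bounds on the first two of these imply \(y=q\gamma+q'\gamma'+o(1)\,m\). The segment from \(\gamma\) to \(\gamma'\) misses \(\mu\). So \(\|y-m\mu\|\ge\eta m\) for some \(\eta>0\) and all small \(\varepsilon\), and in particular \(m<1\). Convexity and regularity give \(c(\pi)\ge\eta'\|\pi-\mu\|^2\) on \(\Delta\), for some \(\eta'>0\). The bound on the last term now gives \(m^2=O(\varepsilon m)\), so \(m=O(\varepsilon)\).

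Thus \(y/\varepsilon\) is bounded, its limit points lie in \(L\), and Taylor's theorem gives \(G\le\varepsilon^2Q_\alpha(y/\varepsilon)+o(\varepsilon^2)\). On the other hand, the choice \(\beta=\gamma\), \(\beta'=\gamma'\), \(y=\varepsilon x(\alpha)\) is feasible for small \(\varepsilon\) and gains \(\varepsilon^2Q_\alpha(x(\alpha))+o(\varepsilon^2)\). So \(y/\varepsilon\to x(\alpha)\) along any selection of optima, proving \eqref{prob}.

\smallskip
\emph{Step 3: the improvement.} Choose \(\alpha\) so that \(\alpha\cdot x=-[\gamma+\gamma',x]\) for all \(x\). Then \(x(\alpha)=\gamma+\gamma'\), which is in the relative interior of \(L\). Since \(z_1<0\), there is a strictly positive \(\delta\) with \(\delta\cdot z<0\). Scale it down until \(x(\alpha+\delta)\) is also in the relative interior.

By the first-order conditions, \(d\coloneqq x(\alpha+\delta)-x(\alpha)\) satisfies \([d,x]=-\delta\cdot x\) on the span of \(L\). Take \(x=z\). As \(d-\bar dz\) is a multiple of \(v\), we get
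\[
\bar d=-\frac{\delta\cdot z}{[z,z]}>0.
\]
By \eqref{prob}, the actions \(a=\varepsilon\alpha\) and \(\hat a=\varepsilon(\alpha+\delta)\) have the stated property for small \(\varepsilon\). \qed

\end{document}
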